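# An exact criterion for slide decompositions of bounded P-partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nadeau and Tewari gave a sufficient condition for the $(P,\omega)$-partitions with prescribed upper bounds to decompose into sets enumerated by back stable slide functions. We give a necessary and sufficient condition, testable in polynomial time, together with a version for slide polynomials. These conditions also characterize slide positivity of all order ideals. In contrast, deciding slide positivity of a single generating polynomial is NP-hard. Finally, we extend their signed multiplicity-free expansion from monomials to chains with arbitrary lists of allowed values.

## 1. Introduction

A *word* is a finite weakly decreasing sequence of integers, and exponents denote repeated letters. Given a word $C=c_1\cdots c_n$ and an ordering $\pi=(p_1,\dots,p_n)$ of a set, the *cell* $Z(\pi,C)$ consists of the integer-valued maps $f$ with
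$$f(p_i)\le c_i,\qquad f(p_1)\ge\dots\ge f(p_n),\qquad f(p_i)>f(p_{i+1})\ \text{ if }c_i>c_{i+1}.$$
Its members with $f\ge1$ form a *positive cell*. Give $f$ the weight $\prod_p x_{f(p)}$. The generating functions of these two sets are the back stable slide $\overleftarrow F_C$ and the slide polynomial $F_C$.

The $F_C$ with positive letters form a basis of $\mathbb Z[x_1,x_2,\dots]$ [AS], and all other $F_C$ vanish. The $\overleftarrow F_C$ are linearly independent [NT]. *Slide positive* means a nonnegative combination of the relevant slides.

A *bounded poset* is a finite poset $P$ with an injective labeling $\omega:P\to\mathbb Z$ and arbitrary bounds $\rho:P\to\mathbb Z$. A cover $p\lessdot q$ is *weak* if $\omega(p)<\omega(q)$ and *strict* otherwise. Put $\epsilon(p,q)=0$ or $1$ respectively, and
$$\mathcal A(P)=\{f:P\to\mathbb Z\ :\ f\le\rho,\ \ f(p)\ge f(q)+\epsilon(p,q)\text{ for all }p\lessdot q\}.$$
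Let $\mathcal A^+(P)$ be the subset where $f\ge1$. The generating functions of these sets are $\overleftarrow K_P$ and $K_P$. Subposets inherit labels and bounds. Ideals are lower order ideals, and ${\downarrow}w=\{z:z\le w\}$ is a principal ideal.

### Previous results

Building on Stanley [St], Assaf and Bergeron [AB] proved that $K_P$ is slide positive if $\rho$ is order-reversing and constant on weak covers. They also showed that positivity can fail for other bounds. Nadeau and Tewari [NT] obtained a larger class, given by the condition
$$\rho(p)>\rho(q)\ \Longrightarrow\ \omega(p)>\omega(q)\qquad(p,q\in P).\tag{LF}$$

**Theorem A** [NT, §§3–4]. *Under (LF), $\mathcal A(P)=\bigsqcup_\pi Z(\pi,C(\pi))$, where $\pi=(p_1,\dots,p_n)$ runs over the linear extensions. The word $C(\pi)$ has $c_1=\rho(p_1)$ and*
$$c_{i+1}=\begin{cases}c_i&\text{if }\omega(p_i)<\omega(p_{i+1}),\\ \min(c_i-1,\rho(p_{i+1}))&\text{otherwise.}\end{cases}$$

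**Theorem B** [NT, §5]. *The back stable slide expansion of a monomial has all coefficients in $\{0,\pm1\}$.*

Nadeau, Spink and Tewari [NST] reproved the polynomial form of Theorem B using operators recalled below. To my knowledge, Theorem A is the most general positivity criterion previously available for bounded posets.

### New results

The set $\mathcal A(P)$ has a pointwise greatest element $r$ (compare [AB]), given by
$$r(q)=\min\big(\{\rho(q)\}\cup\{r(p)-\epsilon(p,q):p\lessdot q\}\big).\tag{1}$$
Call $r(p)$ the *level* of $p$, and also the level of each cover $p\lessdot q$.

**Definition.** An *obstruction* is a pair $(w,b)$, with $w\in P$ and an integer $b\ge r(w)$, such that:

- **(O1)** some cover $u\lessdot w$ is weak;
- **(O2)** ${\downarrow}w$ contains no weak cover of level at most $b$;
- **(O3)** ${\downarrow}w$ contains no strict cover of level $b+1$.

It is *visible* if also:

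- **(O4)** $\#\{z\le w:r(z)\le j\}<j$ whenever $r(w)\le j\le b$.

**Theorem 1.** *For any bounded poset, the following are equivalent.*

1. *$P$ has no obstruction.*
2. *$\mathcal A(P)$ is a finite disjoint union of cells.*
3. *$\overleftarrow K_I$ is slide positive for every ideal $I$.*
4. *$\overleftarrow K_I$ is slide positive for every principal ideal $I$.*

*In that case there is a decomposition with one cell $Z(\pi,C_\pi)$ for each linear extension $\pi$, where $C_\pi$ is computable from $P$ and $\pi$ in polynomial time.*

**Theorem 2.** *For any bounded poset, the following are equivalent.*

1. *$P$ has no visible obstruction.*
2. *$\mathcal A^+(I)$ is a disjoint union of positive cells for every ideal $I$.*
3. *$K_I$ is slide positive for every ideal $I$.*
4. *$K_I$ is slide positive for every principal ideal $I$.*

Both criteria can be tested in polynomial time. Theorem 1 identifies the largest class for which a decomposition as in Theorem A exists. In Section 5 we give a family in which the criteria cover $2^{n-1}+1$ members while (LF) covers at most $n+1$. The family includes a polynomial that comes from no (LF) poset at all.

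Unless $\mathrm P=\mathrm{NP}$, Theorem 2 has no efficiently testable analogue for $K_P$ alone.

**Theorem 3.** *Deciding whether $K_P$ is slide positive is NP-hard, even when all bounds lie in $\{6,8,10,11\}$.*

The last result extends Theorem B.

**Theorem 4.** *Let each of $S_1,\dots,S_n\subset\mathbb Z$ be bounded above and a finite union of intervals. Let $\Delta\subseteq\{1,\dots,n-1\}$. Then*
$$G=\sum_{\substack{i_1\ge\dots\ge i_n,\ \ i_j\in S_j\\ i_j>i_{j+1}\text{ for }j\in\Delta}}x_{i_1}\cdots x_{i_n}$$
*is a finite combination of back stable slides with all coefficients in $\{0,\pm1\}$. They are given by recursion (8).*

Singletons $S_j$ recover Theorem B. The sets $S_j=(-\infty,\rho_j]$ give all bounded chains. Summing over linear extensions therefore gives an explicit signed expansion for every bounded poset.

## 2. Preliminaries

**Extracting coefficients.** For a polynomial $g$ and $i\geq 1$, put
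$$D_ig=\frac{g(x_1,\dots,x_{i-1},x_i,0,0,\dots)-g(x_1,\dots,x_{i-1},0,x_i,0,\dots)}{x_i},$$
and let $D_C=D_{c_n}\cdots D_{c_1}$. By [NST, Theorem 1.2], where words are written in the opposite order, the coefficient of $F_C$ in a homogeneous $g$ of degree $n$ is
$$[F_C]\,g=D_Cg.\tag{2}$$

**Concatenation.** For monomials $M,N$, let $M*N=MN$ if every index in $M$ exceeds every index in $N$, and let $M*N=0$ otherwise. Extend bilinearly. For nonempty words, the definitions give
$$F_C*F_E=F_{CE'}.\tag{3}$$
Here $e'_1=\min(e_1,c_n-1)$. Further, $e'_{j+1}=e'_j$ if $e_{j+1}=e_j$, and $e'_{j+1}=\min(e_{j+1},e'_j-1)$ otherwise. In particular $E'=E$ when $c_n>e_1$.

**Minimal obstructions.** The obstructions of an ideal $I$ are exactly the obstructions $(w,b)$ of $P$ with $w\in I$, and visibility is the same in both. For an obstruction, put
$$T=\{z\le w:r(z)\le b\}.$$
This set is convex and, by (O2), contains only strict covers. Hence
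$$\omega(z)\ge\omega(w)\qquad(z\in T).\tag{4}$$

**Lemma 5.** *Among all obstructions, or among all visible obstructions, choose $(w,b)$ with $w$ minimal and then $b$ minimal. Then:*

*(a) no element of $T\setminus\{w\}$ has a weak lower cover;*

*(b) each of $r(w),\dots,b$ is the level of an element of $T$;*

*(c) every $z\le w$ of level $b+1$ satisfies $\omega(z)<\omega(w)$.*

*Proof.* If $z$ violated (a), then $(z,b)$ would be an obstruction. If a level $j$ were missing in (b), then $(w,j-1)$ would be an obstruction. Both would inherit visibility, so (a) and (b) hold.

For (c), take a saturated chain from $z$ to $w$. By (O3), its covers of level $b+1$ are weak. Its first element in $T$ thus has a weak lower cover, and equals $w$ by (a). So every cover of the chain is weak. ∎

By (b), one need only test pairs with $b<r(w)+|P|$. This gives the polynomial-time tests.

## 3. Constructing the decomposition

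Let $p,q$ be incomparable, with $\omega(p)<\omega(q)$. Distinguishing $f(p)\ge f(q)$ from $f(q)>f(p)$ gives the standard splitting, also used in [AB]:
$$\mathcal A(P)=\mathcal A(P_{p<q})\sqcup\mathcal A(P_{q<p}).\tag{5}$$
Each poset on the right is generated by $P$ and the indicated relation. Call $(p,q)$ *admissible* if moreover $r(p)\le r(q)$.

We split only at admissible pairs. Unlike in Theorem A, the labeling is allowed to change between splits.

**Lemma 6.** *Let $(p,q)$ be admissible, and let $P'$ be either poset on the right of (5). If $P'$ has an obstruction, so does $P$. The same holds for visible obstructions.*

*Proof.* The levels of $P'$ satisfy $r'\le r$, by (5). Every cover of $P'$ is either the added pair or a cover of $P$. By admissibility, every strict cover $s\lessdot z$ of $P'$ therefore satisfies $r(s)\ge r(z)$.

Choose $(w,b)$ in $P'$ as in Lemma 5, with associated set $T'$. We claim that $r\le b$ on $T'$.

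Suppose not, and take a minimal $z\in T'$ with $r(z)>b$. Since $r'(z)<r(z)\le\rho(z)$, formula (1) gives a cover $s\lessdot z$ of $P'$ with $r'(s)=r'(z)+\epsilon(s,z)$. By (O2) this cover is strict, and then (O3) gives $r'(s)\le b$. Thus $s\in T'$ and $r(s)\ge r(z)>b$, contradicting minimality. This proves the claim.

In particular $r(w)\le b$. We check the conditions for $(w,b)$ in $P$.

(O1) Take a weak cover $u\lessdot w$ of $P'$. Then $r(u)\ge r'(u)>b\ge r(w)$. So $(u,w)\ne(p,q)$, and this is a cover of $P$.

(O2) The set $T$ formed in $P$ lies in $T'$, on which $\omega$ is order-reversing. So $T$ contains no weak cover.

(O3) Suppose $s\lessdot z\le w$ is a strict cover of $P$ with $r(s)=b+1$. Then $z\in T'$, so $\omega(s)>\omega(z)\ge\omega(w)$. By the claim $s\notin T'$, so $r'(s)=b+1$. This contradicts Lemma 5(c).

(O4) Each set counted in $P$ is contained in the corresponding set for $P'$, so visibility is inherited. ∎

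A *relabeling* is a change of $\omega$ that preserves the type of every cover. It preserves $\mathcal A(P)$, levels and obstructions.

**Lemma 7.** *Suppose $P$ has no obstruction, or that $r\ge2$ and $P$ has no visible obstruction. If $P$ is a chain, then $\mathcal A(P)$ is a cell. Otherwise some relabeling of $P$ has an admissible pair.*

*Proof.* If $r\ge2$, an obstruction whose set $T$ is a chain is visible, because the levels in $T$ are then distinct and at least $2$. Under either hypothesis, therefore, there is no obstruction for which $T$ is a chain.

Let $P$ be a chain. A weak cover $u\lessdot w$ with $r(u)>r(w)$ would give the obstruction $(w,r(w))$, with $T=\{w\}$. So $r$ drops exactly at the strict covers, and $\mathcal A(P)$ is the cell whose word lists the levels.

Now let $P$ not be a chain. Two incomparable elements of equal level form an admissible pair in one of their two orders. We may thus assume that the elements of each level form a chain. List $P$ by decreasing level, following the poset order within each level. This is a linear extension.

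Take the last consecutive incomparable pair in the list, with $q$ immediately before $p$. Then $b:=r(p)<r(q)$. The upper set $U=\{z:r(z)\le b\}$ is a chain with least element $p$.

Orient each edge of the Hasse diagram toward its larger label. If there is no directed path from $q$ to $p$, add the arc $p\to q$. The graph stays acyclic, and a topological ordering gives a relabeling for which $(p,q)$ is admissible.

Suppose instead that such a path exists. Let $w$ be the vertex at which it enters $U$ for the last time. The entering arc goes upward in $P$, so it is a weak cover, and (O1) holds. The rest of the path descends the chain $U$ from $w$ to $p$. All covers of $T=[p,w]$ are therefore strict, and (O2) holds for $(w,b)$.

Suppose $s\lessdot z\le w$ were a strict cover of level $b+1$. Then
$$\omega(s)>\omega(z)\ge\omega(w)>\omega(q).$$
But $q$ would be the greatest element of level $b+1$. Covers within a level are weak, so $\omega(s)\le\omega(q)$, a contradiction. Hence (O3) holds too. We have found an obstruction for which $T$ is a chain, which is impossible. ∎

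**Proof of 1 ⇒ 2 in Theorem 1.** Relabel and split repeatedly, using Lemma 7. By Lemma 6 no obstruction appears. Each split reduces the number of incomparable pairs and partitions the linear extensions. The process ends with one chain, hence one cell, for each linear extension.

To compute $C_\pi$, fix a deterministic rule for the choices and follow the branch containing $\pi$. There are at most $\binom{|P|}2$ splits, each computable in polynomial time. ∎

**Proof of 1 ⇒ 2 in Theorem 2.** Condition 1 passes to ideals, so it suffices to decompose $\mathcal A^+(P)$. Induct on $|P|$, and then on the number of incomparable pairs. The empty poset is trivial.

If $\min r\le0$, then $\mathcal A^+(P)$ is empty. If $\min r\ge2$, apply Lemmas 6 and 7 and induction.

Suppose $\min r=1$. Group the maps $f\in\mathcal A^+(P)$ by $I=\{z:f(z)\ge2\}$. This is a proper ideal whose complement contains no strict cover. For each such ideal, the group consists of all $g\in\mathcal A^+(I)$ with $g\ge2$, extended by ones.

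Decompose $\mathcal A^+(I)$ by induction. A positive cell with word $C$ contributes nothing if some letter of $C$ is at most $1$. Otherwise it contributes one positive cell with word $C1^{|P\setminus I|}$. ∎

## 4. An obstruction forces a negative coefficient

**Proposition 8.** *If $(w,b)$ is chosen among the visible obstructions as in Lemma 5, then $K_{{\downarrow}w}$ is not slide positive.*

*Proof.* We may assume $P={\downarrow}w$ and $\rho=r$. Put $J=P\setminus T$ and $t=|T|$. Let $B$ be the set of weak lower covers of $w$, so $\varnothing\ne B\subseteq J$. Since $w$ is the greatest element of $P$, it is the only element above any member of $B$.

By (O4), the word
$$E=(b,b-1,\dots,b-t)$$
has positive letters. Let $E^-$ be $E$ without its last letter.

**Step 1: two coefficients.** If a poset has only strict covers and its bounds strictly decrease along covers, it can be relabeled to satisfy (LF). Exactly one word in Theorem A is then strictly decreasing, and it starts with the largest bound.

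For $T$ this word is $E^-$, by Lemma 5(b). We have
$$x_{b+1}K_T=F_{(b+1)}*K_T-F_{(b)}*K_T,$$
so (3) gives
$$[F_E]\,x_{b+1}K_T=-1.\tag{6}$$

Next, for $y$ maximal in $J$, we claim that
$$[F_E]\,K_{T\cup\{y\}}=\begin{cases}-1&y\in B,\\0&y\notin B.\end{cases}\tag{7}$$
If $y\notin B$, all covers in $T\cup\{y\}$ are strict by Lemma 5(a). The only strictly decreasing word starts with $r(y)>b$, so the coefficient is $0$.

If $y\in B$, the maps with $f(y)>f(w)$ contribute $0$ for the same reason. The maps with $f(y)=f(w)$ are enumerated by repeating the variable of least index in each monomial of $K_T$. This operation sends $F_C$ to $F_{Cc}-F_{C(c-1)}$, where $c$ is the last letter of $C$. These maps therefore contribute $-[F_{E^-}]K_T=-1$, proving (7).

**Step 2: the case where no element has level $b+1$.** Choose $u\in B$, and let the word $C$ list the levels of $J\setminus\{u\}$. Its letters are at least $b+2$. Separating the values at least $b+2$ gives
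$$K_P=\sum_{I}\Big(K_I\big|_{x_1=\dots=x_{b+1}=0}\Big)\Big(K_{P\setminus I}\big|_{x_{b+2}=x_{b+3}=\dots=0}\Big),$$
summed over ideals $I\subseteq J$.

The operator $D_C$ is linear over $\mathbb Z[x_1,\dots,x_{b+1}]$ and commutes with setting these variables to zero. It kills the terms with $|I|<|J|-1$, by degree. It sends the term $I=J$ into the polynomial ideal $(x_{b+2},x_{b+3},\dots)$, which $D_b$ kills. By (2) and (7),
$$[F_{CE}]K_P=\sum_{y\text{ maximal in }J}[F_C]K_{J\setminus\{y\}}\cdot[F_E]K_{T\cup\{y\}}=-\sum_{y\in B}[F_C]K_{J\setminus\{y\}}.$$

By minimality of $w$, the ideals $J\setminus\{y\}$ have no visible obstruction. They are slide positive by Section 3. Order monomials lexicographically by their words of indices. The leading monomial of any slide has that slide's word, and the leading monomial of $K_{J\setminus\{u\}}$ has word $C$ and coefficient $1$. Hence $[F_C]K_{J\setminus\{u\}}=1$, and $[F_{CE}]K_P\le-1$.

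**Step 3: the case where some element has level $b+1$.** Let $J_0$ be the set of such elements, and $m=|J_0|$.

On polynomials in $x_1,\dots,x_i$, the operator $D_i$ deletes the terms not divisible by $x_i$ and divides the rest by $x_i$. If the highest level is $i$ and has $k$ elements, then $D_i^k$ therefore sends $K_P$ to $K_{\{z:r(z)<i\}}$. Iterating gives $D_CK_P=K_{T\cup J_0}$, where $C$ now lists the levels of $J\setminus J_0$. Next,
$$D_{b+1}^{m-1}K_{T\cup J_0}=x_{b+1}K_T+\sum_{y\text{ maximal in }J_0}\big(K_{T\cup\{y\}}-x_{b+1}K_T\big).$$
The first term accounts for maps taking the value $b+1$ on all of $J_0$. The term indexed by $y$ accounts for those taking it exactly on $J_0\setminus\{y\}$.

Each such $y$ has an upper cover in $T$. That cover is weak by (O3), so $y\in B$ by Lemma 5(a). By (6) and (7), each bracket has $F_E$-coefficient $0$. Therefore
$$[F_{C(b+1)^{m-1}E}]K_P=-1.\qquad∎$$

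**End of the proof of Theorem 2.** The implications 2 ⇒ 3 ⇒ 4 are immediate, and Proposition 8 gives 4 ⇒ 1. ∎

**End of the proof of Theorem 1.** For 2 ⇒ 3, fix an ideal $I$ and a linear extension $q_1,\dots,q_k$ of $P\setminus I$. Extend a map $g:I\to\mathbb Z$ by $g_N(q_j)=-N-j$. For all large $N$:

- $g_N\in\mathcal A(P)$ if and only if $g\in\mathcal A(I)$;
- $g_N$ lies in a given cell $Z(\pi,C)$ if and only if $\pi$ ends with $q_1,\dots,q_k$ and $g$ lies in the cell defined by the first $|I|$ entries of $\pi$ and $C$.

A finite cell decomposition of $\mathcal A(P)$ thus induces one of $\mathcal A(I)$. The implication 3 ⇒ 4 is trivial.

For 4 ⇒ 1, add a large constant $N$ to all bounds. Any obstruction $(w,b)$ becomes a visible obstruction $(w,b+N)$. On the other hand, shifting the variables in condition 4 and setting $x_i=0$ for $i\le0$ shows that all principal ideals have slide positive polynomials. By Theorem 2 there is no obstruction. ∎

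## 5. Comparison with (LF)

Let $P$ consist of minimal elements $a_1,\dots,a_n$, all covered by $w$. Take $\rho(a_i)=2i+1$ and $\rho(w)=3$. There are $2^n$ choices of weak and strict covers.

If $a_1\lessdot w$ is weak, or if all covers are strict, there is no obstruction. In every other case $(w,3)$ is a visible obstruction. By Theorem 2 and Proposition 8, exactly $2^{n-1}+1$ choices make $K_P$ slide positive.

The set $\mathcal A^+(P)$ determines the cover types and the bounds of the $a_i$. Under (LF), we cannot have $a_i\lessdot w$ strict and $a_j\lessdot w$ weak with $i<j$. So at most $n+1$ of these sets arise from (LF) data on $P$.

For $n=3$ and types weak, strict, weak, splitting at $(a_1,a_2)$ leads to
$$K_P=F_{3322}+F_{3332}+F_{5333}+F_{5533}+F_{7332}+F_{7533}.$$
This polynomial is not $K_Q$ for any (LF) poset $Q$.

Indeed, by Theorem A such a $Q$ would have minimal elements $z_3,z_5,z_7$ with bounds $3,5,7$ and increasing labels. The leading monomial shows that its fourth element $s$ has level $3$. Every linear extension starting with $z_5$ or $z_7$ then gives a nonzero slide. So at most two start with each, which forces $s$ to lie above all three minimal elements. The term $F_{5333}$ must come from $z_5z_3z_7s$, so $\omega(s)>\omega(z_7)$. But then $z_3z_5z_7s$ contributes $F_{3333}$, which is absent.

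## 6. Proof of Theorem 3

We reduce from CLIQUE [Ka]. The capacity argument at the end follows the idea of the scheduling reduction of Lenstra and Rinnooy Kan [LR].

Let $(V,\mathcal E)$ be a simple graph without isolated vertices, and let $3\le k\le|V|$. Put $m=k-1$ and $h=\binom k2$.

**The poset.** Take chains $X_1,X_2,X_3$ of sizes $m,h,1$, and chains $Y_1,Y_2,Y_3$ of the same sizes. All covers within these six chains are weak. Let $u$ be the least element of $X_1$. Put
$$X=\textstyle\bigcup X_i,\qquad Y=\bigcup Y_i,\qquad J=X\cup Y,\qquad U=V\sqcup\mathcal E\sqcup\{p,q,p',q',w\}.$$
Write $A\gg B$ for the requirement that all values of $f$ on $A$ exceed all values on $B$. On $P=J\sqcup U$ impose
$$X_1\gg X_2\gg X_3\gg p'\gg q',\qquad Y_1\gg Y_2\gg Y_3\gg w,\qquad f(u)\ge f(w),$$
$$X_1\gg V,\qquad v\gg e\ \ (v\in e\in\mathcal E),\qquad \mathcal E\gg p\gg q.$$
These inequalities generate a labeled poset. A suitable labeling increases along each of the six chains and along the list
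$$q,\ p,\ \mathcal E,\ V,\ q',\ p',\ X_3,\ X_2,\ X_1,\ w,\ Y_3,\ Y_2,\ Y_1.$$
The bounds are $11$ on $X_1\cup Y_1$, $10$ on $X_2\cup Y_2$, $8$ on $X_3\cup Y_3$, and $6$ on $U$.

**There is only one negative term.** Grouping maps by the ideal $I=\{z:f(z)>\max f(U)\}$ gives
$$K_P=\sum_{I\subseteq J}K_I*G_I,$$
where $G_I$ enumerates the members of $\mathcal A^+(P\setminus I)$ whose maximum is attained on $U$. Every ideal $I\subseteq J$ satisfies (LF) after relabeling.

Suppose $u\in I$. All covers from $J\setminus I$ to $U$ are then strict, so we can relabel $P\setminus I$ to give $U$ the smallest labels. All values counted by $G_I$ are at most $6$, and we apply Theorem A with constant bound $6$. The cell containing $f$ orders the elements by decreasing value, with ties broken by increasing label. Thus
$$G_I=\sum_\pi F_{6^{\alpha_1}5^{\alpha_2}4^{\alpha_3}\cdots}.$$
Here $\pi$ runs over the linear extensions of $P\setminus I$ starting in $U$. The $\alpha_i$ are the lengths of its *runs*, the maximal segments with increasing labels.

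Suppose $u\notin I$. The maximum can then be attained on $U$ only at $w$, which forces $I=Y$ and $f(w)=f(u)$. With $H=X_2\cup X_3\cup(U\setminus\{w\})$, we get
$$G_Y=\big(F_{6^{m+1}}-F_{6\,5^m}\big)*K_H.$$
The poset $H$ satisfies (LF). Each of its elements lies on a chain of three strict inequalities, so exactly one member of $\mathcal A^+(H)$ has all values at most $4$. Hence $F_{6\,5^m}*K_H$ is the single monomial with word
$$E=6\,5^m\,4^{h+|V|}\,3^{|\mathcal E|+1}\,2^2\,1^2.$$
This monomial equals $F_E$. Also $K_Y=F_C$ for $C=(11)^m(10)^h\,8$. By (3), $K_P$ is a slide positive polynomial minus $F_{CE}$.

**When it cancels.** Suppose a positive term $F_{C'}*F_{E'}$ of $K_I*G_I$ equals $F_{CE}$. Then $C'$ is a prefix of $CE$. It contains all of $C$, since the letters of $E'$ are at most $6$.

In a word from Theorem A, a drop of at least $2$ lands on the bound of an element. No element of $J$ has bound $6$, so $C'=C$ and $E'=E$. The drop from $10$ to $8$ shows that $I$ contains $X_3$ or $Y_3$. By size, $I=X$ or $I=Y$. The positive terms of $G_Y$ start with $66$, so $I=X$.

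Consequently, $K_P$ is slide positive if and only if $P\setminus X$ has a linear extension starting in $U$ with run lengths
$$(1,\ m,\ h+|V|,\ |\mathcal E|+1,\ 2,\ 2).$$

**Such an extension gives a clique.** A relation $\gg$ forces a strictly later run. The first two elements lie in $U$, since the second has a smaller label than the first. So runs 1–2, which have $k=m+1$ places, cannot contain all of $Y_1$. Hence $Y_2$, $Y_3$ and $w$ lie in runs 4–6.

An edge has two endpoints and run 1 has one place, so edges lie in runs 3–6. Hence $p$ and $q$ also lie in runs 4–6.

These three runs have $|\mathcal E|+5$ places, of which $h+4$ are now taken. So at least $h$ elements of $\mathcal E\cup\{q'\}$ lie in runs 1–3. The elements below them lie in runs 1–2.

If $q'$ were among them, then $p'$ would use one of the $k$ places in runs 1–2. At most $k-1$ vertices would span at least $h-1$ edges, which is impossible for $k\ge3$. Thus at most $k$ vertices span at least $\binom k2$ edges, and there is a $k$-clique.

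**A clique gives such an extension.** Use the following blocks, each sorted by increasing label:

1. the clique vertex of largest label;
2. the other clique vertices;
3. the remaining vertices, the clique edges, $p'$ and $Y_1$;
4. the remaining edges, $q'$ and $Y_2$;
5. $p$ and $Y_3$;
6. $q$ and $w$.

This is a linear extension, and the blocks have the required sizes. There is a descent after block 1 by construction. Each later pair of consecutive blocks is joined by a strict cover, which forces a descent between them. So the blocks are the runs. ∎

## 7. Proof of Theorem 4

For $c\in\mathbb Z$ and $1\le k\le e\le n$, let $\chi_{k,c}(e)=1$ if
$$c\in S_k\cap\dots\cap S_e\quad\text{and}\quad\Delta\cap\{k,\dots,e-1\}=\varnothing,$$
and let $\chi_{k,c}(e)=0$ otherwise. Thus $\chi_{k,c}$ is the indicator of a possibly empty initial interval of $\{k,\dots,n\}$.

Given a word $C$ of length $n$, define functions $\lambda_k$ on $\{k,\dots,n\}$ by $\lambda_1=\chi_{1,c_1}-\chi_{1,c_1+1}$ and
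$$\lambda_k(e)=\begin{cases}\lambda_{k-1}(e)&c_k=c_{k-1},\\ \lambda_{k-1}(k-1)\,\chi_{k,c_k}(e)-\lambda_{k-1}(e)&c_k=c_{k-1}-1,\\ \lambda_{k-1}(k-1)\,\big(\chi_{k,c_k}(e)-\chi_{k,c_k+1}(e)\big)&c_k\le c_{k-1}-2.\end{cases}\tag{8}$$
We show that the coefficient of $\overleftarrow F_C$ in $G$ is $\lambda_n(n)$.

**The polynomial case.** First set $x_i=0$ for $i\le0$, and let $C$ have positive letters. Let $G_e^{<c}$ be the sum defined like $G$ using only positions $e+1,\dots,n$, with all indices less than $c$. Put $G_n^{<c}=1$. Separating the indices equal to $c$ gives
$$G_{k-1}^{<c+1}=G_{k-1}^{<c}+\sum_{e\ge k}\chi_{k,c}(e)\,x_c^{e-k+1}G_e^{<c}.\tag{9}$$
Doing the same for $c+1$, with $x_c$ set to zero, gives
$$D_cG_{k-1}^{<d}=\sum_{e\ge k}\big(\chi_{k,c}(e)-\chi_{k,c+1}(e)\big)x_c^{e-k}G_e^{<c}\qquad(d\ge c+2).\tag{10}$$

We claim that
$$D_{c_k}\cdots D_{c_1}G=\sum_{e\ge k}\lambda_k(e)\,x_{c_k}^{e-k}\,G_e^{<c_k}.$$
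For $k=1$ this is (10). For the inductive step put $c=c_k$, and apply $D_c$ to the formula for $k-1$.

- If $c_{k-1}=c$, the term $e=k-1$ disappears and the others are divided by $x_c$.
- If $c_{k-1}=c+1$, the two evaluations in the numerator of $D_c$ are $\lambda_{k-1}(k-1)G_{k-1}^{<c+1}$ and $\sum_{e\ge k-1}\lambda_{k-1}(e)x_c^{e-k+1}G_e^{<c}$. Now use (9).
- If $c_{k-1}\ge c+2$, only the term $e=k-1$ survives. Now use (10).

These give the three lines of (8). By (2), $[F_C]G=\lambda_n(n)$.

**The back stable case.** Recursion (8) is unchanged when $C$ and all $S_j$ are translated together. Also, for each $k$, $\chi_{k,c}\ne\chi_{k,c+1}$ for only finitely many $c$. If $\lambda_n(n)\neq0$, each letter of $C$ is one of these values or is within $1$ of the preceding letter. So only finitely many words contribute.

By translation, the identity $G=\sum_C\lambda_n(n)\overleftarrow F_C$ holds after setting $x_i=0$ for $i\le-N$, for every $N$. It therefore holds as stated.

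**The values.** We show by induction that each $\lambda_k$ is, up to sign, the indicator of a possibly empty interval. A difference of indicators of two initial intervals has this form. This settles $\lambda_1$ and the third line of (8), and the first line is a restriction.

In the second line, if $\lambda_{k-1}(k-1)=0$, then $\lambda_k$ is a restriction of $-\lambda_{k-1}$. Otherwise $\lambda_{k-1}=\sigma\mathbf 1_{[k-1,j]}$ with $\sigma=\pm1$. Then $\lambda_k=\sigma(\chi_{k,c_k}-\mathbf 1_{[k,j]})$ is again such a difference. Hence $\lambda_n(n)\in\{0,\pm1\}$. ∎
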